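\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\partial}
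\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Dt}{\nabla^0_t}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[The adiabatic limit theorem for multi-monopoles]{A short proof of the adiabatic limit theorem for multi-monopoles on mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{abstract}
Wilson's adiabatic limit theorem produces multi-monopoles on a mapping torus with small fibres from the fixed points of a monodromy map on the multi-vortex moduli space. Its proof rests on weighted $L^p$ estimates for $p>3$ and on a collection of operator identities. We give a proof which needs neither. One integration by parts and Rellich's theorem invert the linearised operator in the $W^{1,2}$ norm of a fixed metric, and the contraction principle then gives the solutions. The theorem also asserts that the whole moduli space is regular. We deduce this from a maximum principle on the base circle, and find in addition that for generic parameters every multi-monopole comes from a fixed point.
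\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of Wilson's adiabatic limit theorem \cite{Wil26a}. The theorem concerns the multi-monopole equations on the mapping torus
$$\Sigma_f=(\R\times\Sigma)/\sim,\qquad (t+1,z)\sim(t,f(z)),$$
of an area-preserving diffeomorphism $f$ of a closed connected surface $\Sigma$. We first recall its origin, and then state it and describe the proof.

\subsection{Background}

Multi-monopoles are solutions of the Seiberg--Witten equations with the spinor twisted by an auxiliary bundle of rank $N$. They were introduced on K\"ahler surfaces by Bryan and Wentworth \cite{BW96}. For $N\geq2$ there is no a priori bound on the spinor, and Haydys and Walpuski \cite{HW15} showed that on a 3-manifold an unbounded sequence of solutions has a rescaled limit, called a Fueter section. The number of solutions can therefore depend on the metric and on the auxiliary connection. For parameters on $S^1\times\Sigma$ pulled back from $\Sigma$, Doan \cite{Doa19} identified multi-monopoles with multi-vortices on $\Sigma$, and Thakar \cite{Tha25} counted them.

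For $N=1$, Salamon \cite{Sal99} observed that when the fibres of a mapping torus shrink, the equations formally become those of parallel transport in a family of vortex moduli spaces. Wilson \cite{Wil26a} extended this picture to all $N$, and supplied the analysis which turns closed parallel paths into solutions. This gave existence results on non-product 3-manifolds, and it underlies the study of wall-crossing in \cite{Wil26b}.

\subsection{The adiabatic limit theorem}

Let $\p_t$ be a path of complex structures and auxiliary connections on $\Sigma$ which is periodic with respect to $f$. It determines metrics $g_t$ on the fibres and a connection $B$ over $\Sigma_f$. If the degree $d$ multi-vortex moduli spaces $\M_\Sigma(d,\p_t)$ are all compact, they form a fibre bundle over the circle, with a monodromy map $\Upsilon$. Each fixed point of $\Upsilon$ belongs to a spin$^c$ structure on $\Sigma_f$. We suppress the perturbing 2-form in the following statement.

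\begin{theorem}\label{intro}
Let $\mathfrak{s}$ be a spin$^c$ structure on $\Sigma_f$ of fibre degree $d$. For an open dense set of parameters, every $\M_\Sigma(d,\p_t)$ is compact and every fixed point of $\Upsilon$ is non-degenerate. For these parameters and all small $\e>0$, the moduli space of multi-monopoles for the metric $dt^2+\e^2g_t$ is regular, and there is an injection
\begin{equation}\label{intromap}
\Fix_{\mathfrak{s}}(\Upsilon)\hookrightarrow\M_{\Sigma_f}(\mathfrak{s},dt^2+\e^2g_t,B).
\end{equation}
\end{theorem}

This is \cite[Theorems 1.1 and 6.1]{Wil26a}, and the precise version is Theorem \ref{main} below. Our proof has three parts, and uses no result of \cite{Wil26a}.

The first part is Proposition \ref{transversality}, which makes the fixed points non-degenerate. We show that the endpoint of a parallel path can be moved in any direction by varying the parameters, and apply Sard's theorem.

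The second part is Theorem \ref{existence}, which constructs the solutions. This is where the main simplification lies. In \cite{Wil26a}, Newton's method is run in weighted $W^{1,p}$ norms with $p>3$, so that the quadratic term can be estimated through $L^\infty$. The linear theory for those norms is adapted from \cite{DS94,Sal00}, and occupies most of Section 6 and the appendix of that paper. We observe that $L^\infty$ control is unnecessary. The linearised operator has an inverse $L^2\ra W^{1,2}$ which is bounded independently of $\e$, in the norms of a \emph{fixed} metric. The quadratic term has size $\e^{-1}$ and the first correction has size $\e^2$, so the embedding $W^{1,2}\subset L^4$ closes the argument. The bound on the inverse uses only that the fibrewise deformation operator is complex linear and surjective, and that the fixed point is non-degenerate.

The third part is Proposition \ref{convergence}, which says that all solutions approach the adiabatic limit. One component of the spinor satisfies a second order equation, and we examine it on the fibre where its $L^2$ norm is largest. If that norm were unbounded, the product of the two components would converge to a nilpotent Higgs field, and a generic path of bundles has none. No analysis of Fueter sections is needed.

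\begin{remark}
The third part is required only for the assertion that the \emph{whole} moduli space is regular. It has no counterpart in \cite{Wil26a}, whose estimates are made at solutions of the limiting equation and so do not reach multi-monopoles far from them. In \cite{Wil26b} the theorem is quoted without this assertion, and Conjecture 2 there predicts, for $S^1\times\Sigma$, that \eqref{intromap} is a bijection respecting signs. A few more lines show that it is a bijection on every mapping torus, for the parameters of Theorem \ref{intro} (Proposition \ref{bijection}). We do not consider signs.
\end{remark}

\subsection{Ideas taken from earlier work}

The form of the equations, the identities of Lemma \ref{identities} and the description of the limit by parallel transport are due to Salamon \cite{Sal99} for $N=1$ and to Wilson \cite{Wil26a} in general. The plan of first making $\Psi$ non-zero and then varying $B$ in the transversality proof is Wilson's. The integration by parts in Lemma \ref{byparts} is of the kind used for $p=2$ by Dostoglou and Salamon \cite{DS94}, and Wilson remarks that this case of the estimates is easier. Frauenfelder and Weber \cite{FW22} work with $p=2$ in a finite-dimensional analogue, where $W^{1,2}$ does embed in $L^\infty$. The codimension two argument in Lemma \ref{generic} follows Doan \cite{Doa19}. The link between non-compact multi-vortex moduli spaces and nilpotent Higgs fields is in \cite{Wil26b}, where the idea is attributed to Thakar and Santiago-Alvarez.

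\section{The multi-monopole equations on mapping tori}\label{s2}

This section fixes notation, records two identities and writes down the linearisation.

\subsection{The rescaled equations}

Fix an $f$-invariant area form $\omega$ on $\Sigma$, a Hermitian line bundle $L$ of degree $d$ and a Hermitian bundle $E$ of rank $N$. Fix unitary lifts $\tilde f$ and $\varphi$ of $f$ to $L$ and $E$. The lift $\tilde f$ defines a line bundle on $\Sigma_f$, and twisting the canonical spin$^c$ structure by it gives $\mathfrak{s}_{d,\tilde f}$. All spin$^c$ structures arise in this way.

An object on $\Sigma$ depending on $t\in\R$ is \emph{periodic} if its value at $t+1$ is the pullback of its value at $t$. Let $\mathcal{P}_\varphi$ be the space of periodic paths $\p=(J,B)$ of $\omega$-compatible complex structures and unitary connections on $E$. Such a path gives metrics $g_t=\omega(\cdot,J_t\cdot)$ and a connection $B_\varphi$ over $\Sigma_f$. As in \cite{Sal99,Wil26a}, the closed perturbing 2-form is encoded by a periodic pair $\eta=(\sigma,\tau)$ of a real 1-form and a real function on $\Sigma$, with
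$$\dot\tau+\star d\sigma=0,\qquad \bar\tau:=\frac1{2\pi}\int_\Sigma\tau\omega>d.$$
The space of these pairs is $\mathcal{V}_f^+$. Both spaces have the $C^\infty$ topology.

The operators $d$, $\star$ and $\Delta=d^*d$ are those of the fibre $(\Sigma,g_t)$. Pointwise Hermitian products $\langle\cdot,\cdot\rangle$ are antilinear in the second variable. We write $(\cdot,\cdot)_t$ and $\|\cdot\|_t$ for the real $L^2$ product and norm on the fibre, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those on $\Sigma_f$. Unless stated otherwise, all norms on $\Sigma_f$ use the fixed metric $dt^2+g_t$. Constants $C$ never depend on $\e$.

A configuration $\Xi$ consists of periodic paths of unitary connections $A$ on $L$, imaginary functions $b$ and $V$, and sections $\Phi\in\Omega^0(E\otimes L)$ and $\Psi\in\Omega^{0,1}_{J_t}(E\otimes L)$. Let $\delbar_A$ be the Dolbeault operator given by $A$, $B$ and $J$, and put
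$$\nabla_t\Phi=\dot\Phi+b\Phi,\qquad\nabla_t\Psi=(\dot\Psi)^{0,1}+b\Psi,\qquad \mu=i\star F_A+\tfrac12|\Phi|^2-\tau.$$
The derivative $\nabla_t$ is unitary. Consider the equations
\begin{subequations}\label{sw}
\begin{align}
\star(\dot A-db-i\sigma)-dV-i\Im\langle\Psi,\Phi\rangle&=0,\label{swa}\\
i\nabla_t\Phi+V\Phi-\delbar_A^*\Psi&=0,\label{swb}\\
\mu&=\e^2\big(i\dot V+\tfrac12|\Psi|^2\big),\label{swc}\\
-\delbar_A\Phi&=\e^2\big(i\nabla_t\Psi-V\Psi\big).\label{swd}
\end{align}
\end{subequations}
For $\e>0$ and $V=0$ these are the multi-monopole equations, in the form used in \cite{Sal99,Wil26a}, for the connection $A+b\,dt$, the spinor $(\Phi/(\sqrt2\e),\e\Psi)$ and the metric
$$g_\e=dt^2+2\e^2g_t.$$
The factor $2$ only reparametrises $\e$. The function $V$ is the usual auxiliary variable which makes the system elliptic modulo gauge.

\begin{defn}
For $\e\geq0$, let $\M_\e$ be the set of smooth solutions of \eqref{sw} with $V=0$, modulo $C^\infty(\Sigma_f,U(1))$. Thus $\M_\e=\M_{\Sigma_f}(\mathfrak{s}_{d,\tilde f},g_\e,B_\varphi,\eta)$ for $\e>0$. Solutions with $\e=0$ and $V=0$ are called \emph{adiabatic}.
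\end{defn}

For $X=(A,\Phi)$, define the fibrewise operators
$$\Delta_X\Psi=\delbar_A\delbar_A^*\Psi+\tfrac12\langle\Psi,\Phi\rangle\Phi,\qquad R_A\Phi=(\sigma-i\dot B)^{0,1}\Phi+\tfrac12(\del_A\Phi)\circ\dot J.$$
Note that $(\Delta_X\Psi,\Psi)_t=\|\delbar_A^*\Psi\|_t^2+\frac12\|\langle\Psi,\Phi\rangle\|_t^2$.

\begin{lemma}\label{identities}
At any time when \eqref{swa} and \eqref{swb} hold, we have
\begin{equation}\label{id1}
\dot\mu=\Re\langle i\delbar_A\Phi,\Psi\rangle+(\Delta+|\Phi|^2)(iV).
\end{equation}
If also $V=0$, then
\begin{equation}\label{id2}
i\nabla_t\delbar_A\Phi=\Delta_X\Psi-R_A\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Since $\star=i$ on $(0,1)$-forms, the two equations can be written as
\begin{equation}\label{evolution}
i(\dot A-db)=\Re\langle\Psi,\Phi\rangle-\sigma-i\star dV,\qquad\nabla_t\Phi=-i\delbar_A^*\Psi+iV\Phi.
\end{equation}
Substitute these in $\dot\mu=i\star d(\dot A-db)+\Re\langle\nabla_t\Phi,\Phi\rangle-\dot\tau$. Then \eqref{id1} follows from $\dot\tau+\star d\sigma=0$ and the Leibniz rule $\star d\langle\Psi,\Phi\rangle=i\langle\delbar_A^*\Psi,\Phi\rangle-i\langle\Psi,\delbar_A\Phi\rangle$. Next, differentiating $\delbar_A\Phi=\frac12(d_A\Phi+i\,d_A\Phi\circ J)$ gives
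$$\nabla_t\delbar_A\Phi=\delbar_A\nabla_t\Phi+(\dot A-db+\dot B)^{0,1}\Phi+\tfrac i2(\del_A\Phi)\circ\dot J,$$
and substituting \eqref{evolution} gives \eqref{id2}.
\end{proof}

\begin{lemma}\label{Vzero}
For $\e>0$, every smooth solution of \eqref{sw} has $V=0$ and satisfies
\begin{equation}\label{mass}
\|\Phi\|_t^2=4\pi(\bar\tau-d)+\e^2\|\Psi\|_t^2\quad\text{for all }t.
\end{equation}
In particular, it is irreducible.
\end{lemma}

\begin{proof}
Integrating \eqref{swc} over $\Sigma_f$ shows that $\Phi\not\equiv0$. Hence the elliptic operator
\begin{equation}\label{scalar}
\Delta-\e^2\del_t^2+|\Phi|^2+\e^2|\Psi|^2
\end{equation}
is positive, and so invertible. Inserting \eqref{swc} and \eqref{swd} into \eqref{id1} shows that it annihilates $V$. Now integrate \eqref{swc} over a fibre.
\end{proof}

\subsection{The linearisation}

Write $\Xi=(X,Y)$, where $X=(A,\Phi)$ and $Y=(ib+V,\Psi)$. Variations $x=(a,\phi)$ and $y=(u,\psi)$ of $X$ and $Y$ are sections of the Hermitian bundles
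$$W_0=iT^*\Sigma\oplus(E\otimes L),\qquad W_1=\C\oplus(\Lambda^{0,1}\otimes E\otimes L)$$
over $\Sigma_f$. We write $u=ic+v$ with $c$ and $v$ imaginary. The complex structure $I$ is $(\star,i)$ on $W_0$ and $i$ on $W_1$. The fibrewise elliptic operators
\begin{align*}
T_X(a,\phi)&=\big(i\star da-d^*a+\langle\phi,\Phi\rangle,\ -\delbar_A\phi-a^{0,1}\Phi\big),\\
T_X^*(u,\psi)&=\big(-\star dc-dv-i\Im\langle\psi,\Phi\rangle,\ u\Phi-\delbar_A^*\psi\big)
\end{align*}
are formal adjoints, and they commute with $I$ for every $X$. The component of $T_X$ in $i\R\subset\C$ is the adjoint of the infinitesimal gauge action. The remaining components form the derivative $dm_t$ of the map
$$m_t(X)=(\mu,-\delbar_A\Phi).$$
Equations \eqref{swa} and \eqref{swb} now read
\begin{equation}\label{flow}
I\dot X+T_X^*Y=(i\star\sigma,0).
\end{equation}
Put $K_Yx=(T^*_{X+x}-T_X^*)Y$, which is pointwise bilinear in $x$ and $Y$. If $V=0$ then $K_Y$ is symmetric, because it is the Hessian of $X\mapsto(m_t(X),Y)_t$.

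Given $\xi=(x,y)$ and $\e>0$, substitute $\Xi+(x,\e^{-1}y)$ into \eqref{sw} and divide the last two equations by $\e$. To the real equation \eqref{swc}, add the imaginary gauge condition
\begin{equation}\label{gauge}
\e^{-1}\big(-d^*a+i\Im\langle\phi,\Phi\rangle\big)+\dot c+i\Im\langle\psi,\Psi\rangle=0.
\end{equation}
The resulting system is
\begin{equation}\label{expansion}
\mathcal{F}_\e(\Xi)+\D_\e(\Xi)\xi+\e^{-1}Q(\xi)=0,
\end{equation}
where $\mathcal{F}_\e(\Xi)$ is the value at $\xi=0$, and
\begin{align*}
\D_\e(\Xi)\xi&=\Big(I\dot x+K_Yx+\e^{-1}T_X^*y,\ \ \e^{-1}T_Xx-\big(i\dot u+\langle\Psi,\psi\rangle,\ i\nabla_t\psi-V\psi+\bar u\Psi\big)\Big),\\
Q(\xi)&=\Big(K_yx,\ \ \big(\tfrac12|\phi|^2-\tfrac12|\psi|^2,\ -a^{0,1}\phi-\bar u\psi\big)\Big).
\end{align*}
Little of these formulae will matter. The map $Q$ is pointwise quadratic and independent of $\e$. If $\nabla^0$ is a fixed unitary connection on each of $W_0$ and $W_1$, trivial on the summand $\C$, then
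\begin{equation}\label{principal}
\D_\e(\Xi)=D_\e+(\text{order zero}),\qquad D_\e=\begin{pmatrix}I\Dt&\e^{-1}T_X^*\\ \e^{-1}T_X&-I\Dt\end{pmatrix},
\end{equation}
and the term of order zero is bounded by $C(1+|Y|)$. Since $D_\e$ is elliptic and formally self-adjoint, $\D_\e(\Xi):W^{1,2}\ra L^2$ is Fredholm of index zero.

An irreducible multi-monopole is \emph{regular} if the groups $H^1$ and $H^2$ of its deformation complex vanish. Both are isomorphic to the space of solutions of the linearised equations, with $v=0$, modulo infinitesimal gauge transformations \cite[Section 2.2]{Doa19}. The moduli space is regular if all its points are irreducible and regular. As \eqref{scalar} is invertible, an infinitesimal gauge transformation puts any linearised solution in the gauge \eqref{gauge}. So \emph{a multi-monopole $\Xi$ is regular whenever $\D_\e(\Xi)$ is injective}.

\section{The multi-vortex moduli space}\label{s3}

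We now introduce two conditions on $\p$, and show that both are generic.

\subsection{Regular parameters}

Let $\ZZ_t=m_t^{-1}(0)$ be the space of framed multi-vortices at time $t$, and let $\N_t=\ZZ_t/C^\infty(\Sigma,U(1))$. The action is free, since $\bar\tau>d$ forces $\Phi\neq0$. On $\ZZ_t$ the Weitzenb\"ock formula gives $\Delta|\Phi|^2+|\Phi|^4\leq C|\Phi|^2$. This bounds $\Phi$ and $F_A$, so $\bigcup_{t\in[0,1]}\N_t$ is compact by elliptic estimates in Coulomb gauge.

\begin{defn}
A path $\p$ is \emph{regular} if $\Delta_X$ is invertible for all $t$ and all $X\in\ZZ_t$. The set of regular paths is $\mathcal{P}_\varphi^{reg}$.
\end{defn}

The kernel of $\Delta_X$ is the cokernel of the linearisation of $\delbar_A\Phi=0$, so this is the condition used in \cite{Wil26a}. It is equivalent to the compactness of every multi-vortex moduli space $\M_\Sigma(d,\p_t)$, and in that case $\M_\Sigma(d,\p_t)=\N_t$ \cite{Doa19}. We shall only work with $\N_t$.

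For $X\in\ZZ_t$ we have $T_XT_X^*=(\Delta+|\Phi|^2)\oplus\Delta_X$. So if $\p$ is regular, then $T_X$ is surjective. By the implicit function theorem, the $\N_t$ are then the fibres of a smooth bundle of compact manifolds over $\R$, and the tangent space to $\N_t$ at $[X]$ is $\ker T_X$.

\subsection{Generic behaviour}

Let $\E_t$ be the holomorphic bundle over $(\Sigma,J_t)$ defined by $B_t$.

\begin{defn}\label{strong}
A path $\p$ is \emph{strongly regular} if there is no $t$ and no non-zero holomorphic 1-form $\theta$ with values in $\End\E_t$ which has trace zero and rank at most one everywhere.
\end{defn}

Such a $\theta$ is a nilpotent Higgs field, so paths of very stable bundles \cite{Lau88} are strongly regular. For $\psi\in\Omega^{0,1}(E\otimes L)$, let $\psi^*\in\Omega^{1,0}(E^*\otimes L^*)$ be its Hermitian dual. It is holomorphic exactly when $\delbar_A^*\psi=0$.

\begin{lemma}\label{generic}
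If $\p$ is strongly regular, then $\Delta_X$ is invertible whenever $\delbar_A\Phi=0$ and $\Phi\neq0$. In particular, $\p$ is regular. The strongly regular paths are open and dense in $\mathcal{P}_\varphi$.
\end{lemma}

\begin{proof}
If $0\neq\psi\in\ker\Delta_X$, then $\theta=\Phi\otimes\psi^*$ violates Definition \ref{strong}. Given a convergent sequence of paths which are not strongly regular, normalise their Higgs fields in $L^2$ and pass to a limit by elliptic estimates. This proves openness.

For density, fix $(J,B)$. Let $\mathcal{B}$ be a separable Banach space, continuously and densely included in the smooth periodic $\mathfrak{u}(E)$-valued 1-forms. Let $H$ be a space of closed 1-forms mapping isomorphically to $H^1(\Sigma,i\R)$. For $k\in\Z$, fix a unitary connection $A_k$ on a line bundle $L_k$ of degree $k$. Every holomorphic line bundle on $(\Sigma,J_t)$ is given by some $A_k+a$ with $a\in H$. Consider the equation
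\begin{equation}\label{universal}
\delbar_{J_t,\,B_t+\beta_t,\,A_k+a}\,\alpha=0,\qquad\beta\in\mathcal{B},\quad t\in\R,\quad a\in H,\quad 0\neq\alpha\in W^{1,2}(E\otimes L_k).
\end{equation}
Its linearisation at a solution is surjective. Indeed, if $\psi$ is orthogonal to the image, varying $\beta$ gives $\alpha\otimes\psi^*=0$, and $\alpha$ has finitely many zeros. By the Sard--Smale theorem there are arbitrarily small $\beta$ such that, for all $k$, the linearisation in $(t,a,\alpha)$ alone is surjective at every solution.

Suppose that $(J,B+\beta)$ admits a $\theta$ as in Definition \ref{strong}. The image of $\theta$ spans a line subbundle, so $\theta=\alpha\otimes\psi^*$, where $\alpha$ solves \eqref{universal}, $\psi^*\neq0$ is holomorphic and $\langle\psi,\alpha\rangle=0$. The real plane $\C\psi$ is then orthogonal to all the variations in $a$ and $\alpha$. The single variable $t$ cannot make up for this, which is a contradiction.
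\end{proof}

\section{Fixed points and the adiabatic limit}\label{s4}

In this section $\p$ is regular and $\eta\in\mathcal{V}_f^+$. We identify adiabatic solutions with fixed points, compare their deformations, and prove transversality.

\subsection{The monodromy map}

For $X\in\ZZ_t$, put
$$\Psi_X=\Delta_X^{-1}R_A\Phi,\qquad \nu_t(X)=\big(i\sigma-i\Re\langle\Psi_X,\Phi\rangle,\ -i\delbar_A^*\Psi_X\big).$$
By \eqref{evolution} and Lemma \ref{identities}, the vector field $\del_t+\nu_t$ is tangent to $\bigcup_t\{t\}\times\ZZ_t$. It is gauge invariant, so it descends to the bundle $\bigcup_t\N_t$. Its flow gives diffeomorphisms $P_t:\N_0\ra\N_t$, and the paths $t\mapsto P_tq$ are called \emph{parallel}. Pullback by $\tilde f$ and $\varphi$ gives another diffeomorphism $F:\N_0\ra\N_1$.

\begin{defn}
The monodromy map is $\Upsilon=\Upsilon_{d,\p,\eta}=P_1^{-1}\circ F$. A fixed point $q$ is \emph{non-degenerate} if $d_q\Upsilon-1$ is invertible. It lies in $\Fix_{\tilde f}(\Upsilon)$ if $P_tq$ has a periodic lift $X(t)\in\ZZ_t$. This is the set denoted by $\Fix_{\mathfrak{s}}(\Upsilon)$ in Theorem \ref{intro}, for $\mathfrak{s}=\mathfrak{s}_{d,\tilde f}$.
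\end{defn}

\begin{lemma}\label{correspondence}
The map $[X,Y]\mapsto[X(0)]$ is a bijection $\M_0\ra\Fix_{\tilde f}(\Upsilon)$.
\end{lemma}

\begin{proof}
Let $\e=0$ and $V=0$, and ignore periodicity at first. The last two equations of \eqref{sw} say that $X(t)\in\ZZ_t$. Given this, \eqref{evolution} and \eqref{id2} show that the first two are equivalent to $\Psi=\Psi_X$ and $\dot X=\nu_t(X)+(db,-b\Phi)$. So solutions are the same as lifts $X$ of parallel paths. The lift determines $b$ and $\Psi$, which are therefore periodic if $X$ is. Two periodic lifts of one path differ by a unique gauge transformation, which is periodic by uniqueness.
\end{proof}

\subsection{Comparing deformations}

Linearising the adiabatic equations at a solution $(X,Y)$, and fixing the gauge on each fibre, gives
\begin{equation}\label{jacobi}
T_Xx=0,\qquad I\dot x+K_Yx+T_X^*y=0.
\end{equation}
Any tangent vector to $\N_0$ at $[X(0)]$ gives a solution of \eqref{jacobi} over $\R$, with $v=0$ and
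\begin{equation}\label{dP}
x(t)=dP_t\,x(0).
\end{equation}
To see this, differentiate a family of lifts of parallel paths, gauged so that $x(t)\in\ker T_{X(t)}$.

\begin{lemma}\label{nondegenerate}
Let $(X,Y)$ be an adiabatic solution whose fixed point is non-degenerate. If $x,y\in L^2(\Sigma_f)$ solve \eqref{jacobi} as distributions, then $x=0$.
\end{lemma}

\begin{proof}
The spaces $\ker T_{X(t)}$ form a complex vector bundle of finite rank, of which $x$ is a section. Let $\pi$ be the orthogonal projection to it. Testing \eqref{jacobi} against smooth sections of this bundle gives the linear ordinary differential equation $I\pi\dot x+\pi K_Yx=0$. So $x$ is smooth and determined by $x(0)$, and hence satisfies \eqref{dP}. Periodicity gives $dP_1\,x(0)=dF\,x(0)$, so $x(0)=0$.
\end{proof}

\subsection{Transversality}

\begin{prop}\label{transversality}
Let $\U_\varphi^{reg}$ be the set of $(\p,\eta)$ such that $\p$ is strongly regular and all fixed points of $\Upsilon_{d,\p,\eta}$ are non-degenerate. Then $\U_\varphi^{reg}$ is open and dense in $\mathcal{P}_\varphi\times\mathcal{V}_f^+$.
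\end{prop}

\begin{proof}
Openness follows from Lemma \ref{generic}, since the compact manifold $\N_0$ and the map $\Upsilon$ vary smoothly with the parameters. For density we may assume that $\p$ is strongly regular.

\smallskip\noindent\emph{Step 1. After a small change of $\sigma$, we have $\Psi_X\neq0$ for all $X\in\ZZ_0$.}
Let $Z$ be a finite-dimensional space of exact real 1-forms with $\dim Z>\dim\N_0$. Add $\zeta\in Z$ to $\sigma$ near $t=0$, using a cut-off function of $t$ and extending periodically. This preserves $\ZZ_0$ and adds $\zeta^{0,1}\Phi$ to $R_A\Phi$. As $\zeta\mapsto\zeta^{0,1}\Phi$ is injective, $\|R_A\Phi+\zeta^{0,1}\Phi\|_0^2$ has a unique minimiser in $Z$, which depends smoothly on $[X]\in\N_0$. The set of these minimisers has measure zero, and any $\zeta$ outside it will do.

\smallskip
Now consider changes $w=(\beta,\zeta)$ of $(B,\sigma)$ which are supported in $0<t<1$ and extended periodically, with each $\zeta_t$ closed. They preserve $\N_0$, $\N_1$ and $F$. For small $w$, let $P_1^w$ be the new parallel transport.

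\smallskip\noindent\emph{Step 2. For each $q\in\N_0$, the derivative of $w\mapsto P_1^wq$ at $w=0$ is surjective.}
Let $(X,Y)$ be a solution over $[0,1]$ lifting $P_tq$. Varying the parameters in the direction $w$, with $X(0)$ fixed, gives a variation $(x',y')$ with
$$x'(0)=0,\qquad dm_t(x')=(0,\beta^{0,1}\Phi),\qquad I\dot x'+K_Yx'+T_X^*y'=\big(i\star\zeta,(\beta^{0,1})^*\Psi\big).$$
If the claim fails, there is a solution $(x,y)$ of \eqref{jacobi} and \eqref{dP}, with $v=0$ and $x(1)\neq0$, such that $(Ix'(1),x(1))_1=0$ for all $w$. The form $(I\cdot,\cdot)_t$ does not depend on $t$, and $K_Y$ is symmetric. Integrating the derivative of $(Ix',x)_t$ therefore gives
$$\int_0^1\Big((i\star\zeta,a)_t+(\beta^{0,1}\phi,\Psi)_t+(\beta^{0,1}\Phi,\psi)_t\Big)dt=0.$$
Since $\zeta_t$ is an arbitrary closed form, $a(t)$ is exact. Since $\beta^{0,1}$ is arbitrary, $\phi\otimes\Psi^*+\Phi\otimes\psi^*=0$. By continuity both statements hold at $t=0$, where we now work.

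Write $a=d\gamma$ with $\gamma$ imaginary, and put $\phi_1=\phi+\gamma\Phi$. Then $(0,\phi_1)$ differs from $x(0)$ by an infinitesimal gauge transformation, so it lies in $\ker dm_0$. That is, $\delbar_A\phi_1=0$ and $\Re\langle\phi_1,\Phi\rangle=0$. By Step 1 there is a disc on which neither $\Psi$ nor $\Phi$ vanishes. There $\phi_1=\lambda\Phi$ for a function $\lambda$, which is holomorphic and imaginary, hence constant. By the identity theorem, $\phi_1=\lambda\Phi$ on all of $\Sigma$. So $x(0)\in\ker T_X$ is tangent to the gauge orbit, and must vanish. This contradicts $x(1)\neq0$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Since $\N_0$ is compact, one finite-dimensional space of changes $w$ suffices in Step 2 for all $q$. For $w$ near zero in this space, the map $(w,q)\mapsto(P_1^wq,Fq)$ is transverse to the diagonal in $\N_1\times\N_1$. By Sard's theorem, so is $q\mapsto(P_1^wq,Fq)$ for almost every such $w$. This says that all fixed points are non-degenerate.
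\end{proof}

\section{Perturbing adiabatic solutions}\label{s5}

We can now state Theorem \ref{intro} precisely.

\begin{theorem}\label{main}
Fix $d$, $\tilde f$ and $\varphi$. The set $\U_\varphi^{reg}$ is open and dense in $\mathcal{P}_\varphi^{reg}\times\mathcal{V}_f^+$. For $(\p,\eta)\in\U_\varphi^{reg}$, all fixed points of $\Upsilon_{d,\p,\eta}$ are non-degenerate, and there is $\e_0>0$ such that the following hold for $0<\e<\e_0$.
\begin{enumerate}
\item There is an injection
$$\Fix_{\tilde f}(\Upsilon_{d,\p,\eta})\hookrightarrow\M_{\Sigma_f}(\mathfrak{s}_{d,\tilde f},g_\e,B_\varphi,\eta),$$
whose image consists of regular points.
\item The whole moduli space $\M_{\Sigma_f}(\mathfrak{s}_{d,\tilde f},g_\e,B_\varphi,\eta)$ is regular.
\end{enumerate}
For part (1) it is enough that $\p$ is regular and the points of $\Fix_{\tilde f}(\Upsilon_{d,\p,\eta})$ are non-degenerate.
\end{theorem}

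This section proves part (1). Throughout, $\p$ is regular and $\Xi_0=(X_0,Y_0)$ is an adiabatic solution whose fixed point is non-degenerate.

\subsection{The linear estimate}

The operators $T_{X_0(t)}$ form a compact family of surjective elliptic operators. Hence there is a bounded $C^1$-neighbourhood $\mathcal{O}$ of $\Xi_0$ in the smooth configurations such that, for all $\Xi\in\mathcal{O}$ and all $t$,
\begin{equation}\label{fibre}
\|x\|_{W^{1,2}(\Sigma)}\leq C\big(\|T_Xx\|_t+\|x\|_t\big),\qquad\|y\|_{W^{1,2}(\Sigma)}\leq C\|T_X^*y\|_t.
\end{equation}
The configurations in $\mathcal{O}$ need not solve any equation.

\begin{lemma}\label{byparts}
For all $\Xi\in\mathcal{O}$, $\e>0$ and $\xi=(x,y)\in W^{1,2}$,
$$\|\Dt\xi\|^2+\e^{-2}\|T_Xx\|^2+\tfrac12\e^{-2}\|T_X^*y\|^2\leq\|D_\e\xi\|^2+C\|x\|^2.$$
\end{lemma}

\begin{proof}
We may take $\xi$ smooth. The operator $I\Dt$ is symmetric and $T_X^*$ commutes with $I$, so
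$$(I\Dt x,T_X^*y)-(T_Xx,I\Dt y)=(x,I[\Dt,T_X^*]y).$$
Expanding the square in \eqref{principal} therefore gives
$$\|D_\e\xi\|^2=\|\Dt\xi\|^2+\e^{-2}\|T_Xx\|^2+\e^{-2}\|T_X^*y\|^2+2\e^{-1}(x,I[\Dt,T_X^*]y).$$
The commutator is a first order operator along the fibres, with coefficients bounded uniformly on $\mathcal{O}$. By \eqref{fibre}, the absolute value of the last term is at most
\[C\e^{-1}\|x\|\,\|T_X^*y\|\leq\tfrac12\e^{-2}\|T_X^*y\|^2+C\|x\|^2.\qedhere\]
\end{proof}

\begin{lemma}\label{rellich}
There are no sequences $\e_n\ra0$, $\Xi_n\ra\Xi_0$ in $C^1$, and $\xi_n=(x_n,y_n)$ such that
$$\|x_n\|=1,\qquad\|x_n\|_{W^{1,2}}+\e_n^{-1}\|T_{X_n}x_n\|+\e_n^{-1}\|y_n\|\leq C,$$
and the $W_0$-component of $\D_{\e_n}(\Xi_n)\xi_n$ tends to zero in $L^2$.
\end{lemma}

\begin{proof}
Along a subsequence, $x_n\ra x$ in $L^2$ by Rellich's theorem, and $\e_n^{-1}y_n\ra y$ weakly in $L^2$. Then $\|x\|=1$ and $(x,y)$ solves \eqref{jacobi} at $\Xi_0$, contrary to Lemma \ref{nondegenerate}.
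\end{proof}

\begin{prop}\label{inverse}
After shrinking $\mathcal{O}$, the operator $\D_\e(\Xi):W^{1,2}\ra L^2$ is invertible for all $\Xi\in\mathcal{O}$ and all $\e$ below a fixed threshold, and
$$\|\xi\|_{W^{1,2}}\leq C\|\D_\e(\Xi)\xi\|.$$
\end{prop}

\begin{proof}
Combine Lemma \ref{byparts} with \eqref{fibre} and $\|D_\e\xi\|\leq\|\D_\e(\Xi)\xi\|+C\|x\|+C\|y\|$. For small $\e$ the term $C\|y\|$ is absorbed, leaving
$$\|\xi\|_{W^{1,2}}+\e^{-1}\|T_Xx\|+\e^{-1}\|y\|\leq C\big(\|\D_\e(\Xi)\xi\|+\|x\|\big).$$
It remains to show that $\|x\|\leq C\|\D_\e(\Xi)\xi\|$ for $\Xi$ near $\Xi_0$ and $\e$ small. Otherwise there would be $\e_n\ra0$, $\Xi_n\ra\Xi_0$ and $\xi_n$ with $\|x_n\|=1$ and $\D_{\e_n}(\Xi_n)\xi_n\ra0$. The displayed inequality and Lemma \ref{rellich} rule this out. Invertibility follows because the index is zero.
\end{proof}

\subsection{Constructing the solutions}

\begin{theorem}\label{existence}
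For all small $\e>0$ there is a smooth regular solution $\Xi_\e=(X_\e,Y_\e)$ of \eqref{sw} with
$$\|X_\e-X_0\|_{W^{1,2}}+\e\|Y_\e-Y_0\|_{W^{1,2}}\leq C\e^2.$$
\end{theorem}

\begin{proof}
Write $\D_\e=\D_\e(\Xi_0)$ and $T=T_{X_0}$. We have $\mathcal{F}_\e(\Xi_0)=-(0,\e r)$, where $r=(\frac12|\Psi_0|^2,i\nabla_t\Psi_0)$. So \eqref{expansion} is the fixed point equation
\begin{equation}\label{contraction}
\xi=\D_\e^{-1}(0,\e r)-\e^{-1}\D_\e^{-1}Q(\xi).
\end{equation}
The section $x_1=T^*(TT^*)^{-1}r$ is smooth and independent of $\e$, and
$$\D_\e(\e^2x_1,0)=(0,\e r)+\e^2(I\dot x_1+K_{Y_0}x_1,0).$$
Hence $\|\D_\e^{-1}(0,\e r)\|_{W^{1,2}}\leq C_1\e^2$ by Proposition \ref{inverse}. Since $W^{1,2}\subset L^4$ in dimension three,
$$\|\e^{-1}\D_\e^{-1}(Q(\xi)-Q(\xi'))\|_{W^{1,2}}\leq C\e^{-1}\big(\|\xi\|_{W^{1,2}}+\|\xi'\|_{W^{1,2}}\big)\|\xi-\xi'\|_{W^{1,2}}.$$
On the ball of radius $2C_1\e^2$ in $W^{1,2}$, the right hand side of \eqref{contraction} thus has Lipschitz constant $O(\e)$. For small $\e$ it is a contraction of this ball. Let $\xi=(x,y)$ be its fixed point, and put $\Xi_\e=\Xi_0+(x,\e^{-1}y)$.

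As $\xi\in L^6$, we have $\D_\e\xi\in L^3$, so $\xi\in W^{1,3}$. Then $\xi$ lies in every $L^p$ with $p<\infty$, and is smooth by elliptic bootstrapping at fixed $\e$. By Lemma \ref{Vzero}, $\Xi_\e$ is an irreducible multi-monopole. Finally, $\D_\e(\Xi_\e)-\D_\e$ has order zero and is bounded pointwise by $C\e^{-1}|\xi|$. Its norm as a map $W^{1,2}\ra L^2$ is therefore $O(\e)$, so $\D_\e(\Xi_\e)$ is invertible and $\Xi_\e$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for part (2)]
The statements about $\U_\varphi^{reg}$ are Lemma \ref{generic} and Proposition \ref{transversality}. The set $\Fix_{\tilde f}(\Upsilon)$ is closed in $\Fix(\Upsilon)$, since nearby periodic paths are homotopic and the existence of a periodic lift is homotopy invariant. Its points are isolated, so it is finite. For each of them choose an adiabatic solution $\Xi_0$ by Lemma \ref{correspondence}, and send the fixed point to $[\Xi_\e]$.

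Suppose that two of these families satisfy $g_n\cdot\Xi_{\e_n}=\Xi'_{\e_n}$ for gauge transformations $g_n$ and some $\e_n\ra0$. The connections converge in $W^{1,2}\subset L^6$, so $g_n$ is bounded in $W^{1,6}$. A subsequence converges uniformly to some $g$ with $g\cdot\Xi_0=\Xi_0'$, and this equation makes $g$ smooth. So the two fixed points coincide, and the map is injective for small $\e$.
\end{proof}

\section{Regularity of the moduli space}\label{s6}

It remains to show that there are no multi-monopoles far from the adiabatic solutions. In this section $\p$ is strongly regular, and $\Xi_n$ is a sequence of solutions of \eqref{sw} with $0<\e_n\ra0$. We usually omit the index $n$.

Put $\LL=-\e^2\nabla_t^2+\Delta_X$. By \eqref{swd} and \eqref{id2},
\begin{equation}\label{second}
\LL\Psi=R_A\Phi.
\end{equation}
Our estimates come from applying the maximum principle on the circle to the identity
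\begin{equation}\label{convex}
\frac{\e^2}2\frac{d^2}{dt^2}\|\Lambda\|_t^2=\e^2\|\nabla_t\Lambda\|_t^2+(\Delta_X\Lambda,\Lambda)_t-(\LL\Lambda,\Lambda)_t,
\end{equation}
which holds for every periodic $\Lambda\in\Omega^{0,1}(E\otimes L)$. For $\chi=\e\Psi$ and $h(t)=\|\chi\|_t^2$, equations \eqref{swd} and \eqref{second} turn it into
\begin{equation}\label{h}
\tfrac12\e^2\ddot h=e(t)-\e(R_A\Phi,\chi)_t,\qquad e(t):=\|\delbar_A\Phi\|_t^2+\|\delbar_A^*\chi\|_t^2+\tfrac12\|\langle\chi,\Phi\rangle\|_t^2.
\end{equation}

\subsection{An a priori bound}

\begin{prop}\label{bound}
The norms $\|\Phi\|_t$ and $\|\chi\|_t$ are bounded uniformly in $t$ and $n$.
\end{prop}

\begin{proof}
Work on a fibre $t_n\in[0,1]$ where $h$ is largest. By \eqref{mass}, $\rho^2=\|\Phi\|_t^2+\|\chi\|_t^2$ is also largest there. Suppose that $\rho\ra\infty$ along a subsequence, and let $\nabla$ be the covariant derivative along the fibre. Since $\ddot h\leq0$, equation \eqref{h} gives
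$$e\leq C\e\rho\,(\rho+\|\nabla\Phi\|_t).$$
Up to bounded terms of order zero, the Weitzenb\"ock formulae on $\Sigma$ are $2\delbar_A^*\delbar_A=\nabla^*\nabla-i\star F_A$ on sections and $2\delbar_A\delbar_A^*=\nabla^*\nabla+i\star F_A$ on $(0,1)$-forms. By \eqref{swc}, $i\star F_A=\tau-\frac12(|\Phi|^2-|\chi|^2)$, so
$$\|\nabla\Phi\|_t^2+\|\nabla\chi\|_t^2+\tfrac12\big\||\Phi|^2-|\chi|^2\big\|_t^2\leq2e+C\rho^2.$$
Together, these inequalities show that the last left hand side is at most $C\rho^2$, and that $e\leq C\e\rho^2$.

Now consider $\theta_n=\rho^{-2}\,\Phi\otimes\chi^*$. This is a $(1,0)$-form with values in $\End E$, so its covariant derivative does not involve $A$. It has rank at most one. The Leibniz rule and the Cauchy--Schwarz inequality give
$$\|\theta_n\|_{W^{1,1}}\leq C,\qquad\|d_B\theta_n\|_{L^1}+\|\tr\theta_n\|_{L^1}\leq C\e^{1/2}.$$
On the other hand, $2|\Phi||\chi|\geq|\Phi|^2+|\chi|^2-\big||\Phi|^2-|\chi|^2\big|$, so $2\|\theta_n\|_{L^1}\geq1-C/\rho$. The embedding $W^{1,1}\subset L^1$ is compact, so along a subsequence $t_n\ra t$ and $\theta_n\ra\theta\neq0$ in $L^1$. The limit has type $(1,0)$ for $J_t$ and satisfies $d_{B_t}\theta=0$, so it is holomorphic by Weyl's lemma. It has trace zero and rank at most one, which contradicts strong regularity.
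\end{proof}

\subsection{Convergence to the adiabatic limit}

\begin{prop}\label{convergence}
After gauge transformations, a subsequence of $\Xi_n$ converges in $C^\infty(\Sigma_f)$ to an adiabatic solution.
\end{prop}

\begin{proof}
Put $s=t/\e$, and consider the stretched metric $\e^{-2}g_\e=ds^2+2g_{\e s}$. Call a sequence of sections \emph{bounded} if it is uniformly bounded together with each of its covariant derivatives in this metric. These derivatives are generated by $\e\nabla_t$ and the fibre derivative $\nabla$.

\smallskip\noindent\emph{Step 1. $\Phi$, $\chi$ and $F_A$ are bounded.}
The stretched metrics have uniformly bounded geometry, and the perturbation and the curvature of $B_\varphi$ are bounded. Up to a constant factor, $\Theta=(\Phi,\chi)$ is the spinor of a multi-monopole for the stretched metric. Thus it solves the Dirac equation, and the curvature of $A+b\,dt$ is quadratic in $\Theta$ up to a bounded term. The quadratic term enters the Weitzenb\"ock formula with a favourable sign, so the positive Laplacian of $|\Theta|^2$ in this metric is at most $C|\Theta|^2$, as in \cite[Section 2]{HW15}.

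Proposition \ref{bound} bounds the $L^2$ norm of $\Theta$ on unit balls. The mean value inequality then bounds $|\Theta|$, and hence the curvature. In Coulomb gauge on balls of a fixed radius, the usual bootstrapping bounds the connection and $\Theta$ in every $C^k$. In these gauges, $\LL$ is uniformly elliptic with coefficients bounded in every $C^k$.

\smallskip\noindent\emph{Step 2. There is $\delta>0$ such that $\Delta_{X(t)}\geq\delta$ for all $t$ and all large $n$.}
Suppose that, along a subsequence, the lowest eigenvalue tends to zero at times $t_n\in[0,1]$. By Step 1, the functions $s\mapsto h(t_n+\e s)$ are bounded on $\R$ with all derivatives. By \eqref{h}, their second derivatives are $2e+O(\e)$. A subsequence therefore converges in $C^2_{loc}$ to a bounded convex function on $\R$, which must be constant. Hence $e(t_n)\ra0$.

By Step 1 again, we may assume that $t_n$ converges and that $X_n(t_n)$ converges smoothly modulo gauge. The limit $X=(A,\Phi)$ has $\delbar_A\Phi=0$ and $\ker\Delta_X\neq0$, and $\Phi\neq0$ by \eqref{mass}. This contradicts Lemma \ref{generic}.

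\smallskip\noindent\emph{Step 3. If $\Lambda$ is periodic and $\LL\Lambda$ is bounded, then $\Lambda$ is bounded.}
At a maximum of $\|\Lambda\|_t$, equation \eqref{convex} and Step 2 give $\delta\|\Lambda\|_t\leq\|\LL\Lambda\|_t$. This bounds the $L^2$ norm of $\Lambda$ on unit balls, and the claim follows from interior estimates for $\LL$.

\smallskip\noindent\emph{Step 4. $\nabla_t^j\Psi$ is bounded for every $j\geq0$.}
Let $\mathcal{R}_j$ be the set of polynomial expressions, with fixed smooth coefficients, in
$$\Phi,\qquad\nabla_t^k\Psi\quad(0\leq k<j),$$
their conjugates and their fibre derivatives. Equation \eqref{evolution} shows that $\nabla_t\Phi$ and $\dot A-db$ lie in $\mathcal{R}_1$. The commutator $[\nabla_t,\nabla]$ involves only $\dot A-db$, $\nabla$ and fixed tensors. Hence $\nabla_t\mathcal{R}_j\subset\mathcal{R}_{j+1}$. Now $\LL\Psi\in\mathcal{R}_0$ by \eqref{second}, and
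$$\LL\nabla_t^{j+1}\Psi=\nabla_t\LL\nabla_t^j\Psi-[\nabla_t,\Delta_X]\nabla_t^j\Psi,$$
so $\LL\nabla_t^j\Psi\in\mathcal{R}_j$ for all $j$. The claim follows from Steps 1 and 3 by induction on $j$.

\smallskip
Every element of every $\mathcal{R}_j$ is now bounded. By \eqref{evolution} and \eqref{swc}, this bounds all covariant derivatives of $\Phi$, $\Psi$ and the curvature of $A+b\,dt$ in the fixed metric. Put the connections in Coulomb gauge for that metric, with bounded harmonic part. By the Arzel\`a--Ascoli theorem a subsequence converges smoothly, and the limit solves \eqref{sw} with $\e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
All solutions are irreducible by Lemma \ref{Vzero}. Suppose there are non-regular solutions $\Xi_n$ with $\e_n\ra0$. By Proposition \ref{convergence}, we may assume that they converge smoothly to an adiabatic solution, whose fixed point is non-degenerate by hypothesis. Then $\D_{\e_n}(\Xi_n)$ is invertible for large $n$ by Proposition \ref{inverse}, which is a contradiction.
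\end{proof}

\subsection{Surjectivity}

The proof of Theorem \ref{main} is complete. The same estimates also give the following addition to it.

\begin{prop}\label{bijection}
For $(\p,\eta)\in\U_\varphi^{reg}$ and all small $\e>0$, the injection of Theorem \ref{main} is a bijection.
\end{prop}

\begin{proof}
Otherwise $\M_{\e_n}$ has more points than the finite set $\M_0$, for some $\e_n\ra0$. By Proposition \ref{convergence}, after passing to a subsequence there are inequivalent solutions $\Xi_n$ and $\Xi_n'$ which converge smoothly to the same adiabatic solution $\Xi_0$. We may assume that
\begin{equation}\label{relative}
-d^*(A_n'-A_n)+i\Im\langle\Phi_n',\Phi_n\rangle=0.
\end{equation}
Indeed, the derivative of the left hand side under gauge transformations of $\Xi_n'$ tends on each fibre to the invertible operator $\Delta+|\Phi_0|^2$. So the implicit function theorem gives unique small gauge transformations achieving \eqref{relative}. They are periodic by uniqueness, and tend smoothly to the identity.

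Write $\Xi_n'-\Xi_n=(x,\e^{-1}y)$ and $\xi=(x,y)\neq0$, and evaluate all operators at the midpoint $(\Xi_n+\Xi_n')/2$. Since \eqref{sw} is quadratic, $\xi$ solves the linearised equations there. So $\D_\e\xi$ vanishes except for its component in $i\R\subset W_1$. By \eqref{relative}, the component of $D_\e\xi$ in $i\R$ is exactly $\dot c$. Hence
$$\|D_\e\xi\|^2\leq\|\Dt y\|^2+C\|\xi\|^2.$$
The term $\|\Dt y\|^2$ cancels in Lemma \ref{byparts}. Using \eqref{fibre}, we obtain for large $n$
$$\|x\|_{W^{1,2}}+\e^{-1}\|T_Xx\|+\e^{-1}\|y\|\leq C\|x\|.$$
In particular $x\neq0$, and the sequence $\xi/\|x\|$ contradicts Lemma \ref{rellich}.
\end{proof}

\end{document}
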